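\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\A}{\mathcal A}
\newcommand{\hp}{\hat p}
\newcommand{\pgf}{\succeq_{\mathrm{pgf}}}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\FM}{FM}
\DeclareMathOperator{\NBFM}{nbFM}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Elementary critical drift bounds for the frog model on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the frog model on the $d$-ary tree, active particles step towards the root with probability $p$ and activate the dormant particles they meet. Let $p_d$ be the critical drift for recurrence. Bailey, Junge, and Liu gave a computer-assisted proof that $\sup_{d\geq 3}p_d\leq 5/17$. We give a short, self-contained proof that can be checked by hand. A separate short argument sharpens their bound $\limsup p_d\leq 1/6$ to the conjectured equality $\lim p_d=(2-\sqrt2)/4$, and recovers their limit for the non-backtracking model.
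\end{abstract}

\maketitle

\section{Introduction}

Let $\mathbb T_d$ be the rooted tree in which every vertex has $d\geq2$ children. The \emph{frog model with drift} $\FM(d,p)$ starts with one particle per vertex. The particle at the root is active and the rest are dormant. Active particles perform independent $p$-biased walks: they step \emph{up} to the parent with probability $p$, and otherwise \emph{down} to a uniform child. From the root they always step down. A dormant particle is activated when its vertex is first visited. The model is \emph{recurrent} if the root is almost surely visited infinitely often, and
\[
p_d=\inf\{p\colon \FM(d,p)\text{ is recurrent}\}.
\]
We assume throughout that $0<p<1/2$.

Hoffman, Johnson, and Junge \cite{HJJ17} showed that $p_2=1/3$. Beckman, Frank, Jiang, Junge, and Tang \cite{BFJJT} obtained the uniform bound $p_d\leq0.4155$, which Guo, Tang, and Wei \cite{GTW} lowered to $1/3$. Our main purpose is to give a simple proof of the following result of Bailey, Junge, and Liu \cite{BJL}.

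\begin{theorem}\label{thm:sup}
$\FM(d,5/17)$ is recurrent for all $d\geq3$. Hence $\sup_{d\geq3}p_d\leq5/17$.
\end{theorem}

The proof in \cite{BJL} passes to a frog model with Poisson initial conditions through a comparison theorem from \cite{JJ18}, and it uses a domination criterion for Poisson mixtures from \cite{MSH}. It reduces to $d=3$ by a coupon collector coupling, and then maximizes a polynomial of degree $27$ by computer. We replace these four steps by a one-paragraph lemma, Jensen's inequality, an explicit formula, and the arithmetic--geometric mean inequality. Further computer calculations give $\sup_{d\geq4}p_d\leq27/100$ \cite{BJL} and sharper constants such as $\sup_{d\geq3}p_d\leq42/145$ \cite{Mat}. We do not pursue those numerical refinements.

It is also shown in \cite{BJL} that $\limsup p_d\leq1/6$. This is done by finding the limit of the critical drift $p_d'$ of the non-backtracking model $\NBFM(d,p)$, which we define in Section~\ref{sec:process}. We find the limits for both models with one argument.

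\begin{theorem}\label{thm:lim}
$\lim_{d\to\infty}p_d=q^*:=(2-\sqrt2)/4$ and $\lim_{d\to\infty}p_d'=1/6$.
\end{theorem}

Whether $p_d\to q^*$ was asked in \cite{BFJJT}. It is recorded as a conjecture in \cite{BJL,Mat}, and we know of no earlier proof.

\subsection{Overview of proofs}
For Theorem~\ref{thm:sup} we keep the general strategy of \cite{BJL}, which combines the self-similarity of \cite{HJJ17} with the Poisson bootstrapping of \cite{HJJ16,JJ16}. However, we stay with one particle per site, and we bootstrap only the inequality $\E(1-t)^V\leq e^{-\lambda t}$, where $V$ counts the particles leaving a subtree. The relevance of such inequalities to the frog model was discovered by Johnson and Junge \cite{JJ18}. We need them only for a random graph on $d+1$ vertices, where we can change one vertex at a time, as Kuulasmaa \cite{Kuu} did for epidemics.

Theorem~\ref{thm:lim} needs no bootstrapping. We spend the subtrees of half the children of a vertex on activating children in the other half. This embeds a Galton--Watson tree in the visited set, and recurrence follows once its mean exceeds $(1-p)/p$. A similar threshold appears in the second moment argument of \cite{BFJJT}.

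\subsection{Organization}
Section~\ref{sec:ss} sets up the recursion for $V$, and Section~\ref{sec:sup} proves Theorem~\ref{thm:sup}. Section~\ref{sec:lim} proves Theorem~\ref{thm:lim} and relies only on Section~\ref{sec:process}.

\section{The non-backtracking model and its operator}\label{sec:ss}

We write $X\succeq Y$ for stochastic domination. For random variables with values in $\{0,1,\dots,\infty\}$, we write $X\pgf Y$ if
\[
\E(1-t)^X\leq\E(1-t)^Y\qquad\text{for all }t\in(0,1),
\]
where $(1-t)^\infty=0$. For $Y\sim\Poi(\lambda)$ the right side is $e^{-\lambda t}$.

We sample the path of every particle in advance. A particle is eventually activated exactly when a finite chain of paths leads to it from an initially active particle. So we may reveal the paths in any order, and discarding particles or parts of paths can only shrink the activated set.

\subsection{The process}\label{sec:process}
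Set
\[
\hp=\frac p{1-p},\qquad \theta=\frac{d-1}{d-\hp}.
\]
A $p$-biased walk reaches the $k$th ancestor of its starting point with probability $\hp^k$.

In $\NBFM(d,p)$ the initial particle descends a uniform ray. Any other particle takes its first step up with probability $\theta\hp$, and otherwise to a uniform child. After an up step it goes up again with probability $\hp$, and otherwise moves uniformly to one of the $d-1$ children it did not come from. After a down step it descends a uniform ray. Particles that arrive at the root are killed. Let $p_d'$ be the infimum of those $p$ for which $\NBFM(d,p)$ is recurrent. The next lemma is from \cite{GTW}, and we include a proof.

\begin{lemma}\label{lem:nb}
If $\NBFM(d,p)$ is recurrent, then so is $\FM(d,p)$.
\end{lemma}

\begin{proof}
It suffices to find a path with the above law inside the range of each $p$-biased walk. The walk from the root covers a uniform ray, by transience and symmetry. For a non-root vertex $v$, extend the tree above the root so that every vertex has a parent and $d$ children, and run the walk from $v$ on this larger tree. Deleting its excursions outside $\mathbb T_d$ leaves the original walk, possibly stopped at a root visit.

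The extended walk converges to an end and covers the geodesic from $v$ to that end. Let $\theta'$ be the probability that the end is not below a given child of $v$. By the strong Markov property at the $k$th ancestor of $v$, the geodesic starts with at least $k\geq1$ up steps with probability $\hp^k\theta'$. Given the number of up steps, the rest of the geodesic is uniform by symmetry. Summing over its first step gives $\hp\theta'+d(1-\theta')=1$, so $\theta'=\theta$. The geodesic stopped at the root is therefore the required path.
\end{proof}

Let $v$ be a non-root vertex, $T_v$ the subtree rooted at $v$, and $R$ a ray descending from $v$. Activate the particles on $R$ and run the non-backtracking dynamics, stopping each particle when it steps out of $T_v$. Let $V(v,R)$ be the number of particles that step out. By symmetry its law depends on neither $v$ nor $R$, and we let $V$ have this law. Since the initial particle activates a ray, $\NBFM(d,p)$ is recurrent if $V=\infty$ almost surely.

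\subsection{The operator}
Given independent $N_1,\dots,N_d\in\{0,1,\dots,\infty\}$, form a directed graph on $\{1,\dots,d,*\}$ by drawing $N_i$ arrows out of each $i$. Independently, each arrow out of $i$ points to $*$ with probability $\hp$, and otherwise to a uniform element of $\{1,\dots,d\}\setminus\{i\}$. Let $S\subseteq\{1,\dots,d\}$ be the set of vertices reachable from $1$, including $1$ itself. Define $\A(N_1,\dots,N_d)$ to be the number of arrows from $S$ to $*$.

\begin{lemma}\label{lem:rec}
$V\succeq\A(V_1+B,V_2,\dots,V_d)$, where the $V_i$ are copies of $V$, the variable $B$ is Bernoulli$(\theta)$, and all are independent.
\end{lemma}

\begin{proof}
Consider $V(v,R)$, and let $v_1,\dots,v_d$ be the children of $v$, with $v_1\in R$. Identify $v_i$ with $i$ and the parent of $v$ with $*$. Running the process inside $T_{v_1}$ brings $V_1=V(v_1,R\setminus\{v\})$ particles to $v$. The particle that starts at $v$ steps to $v_1$ with probability $(1-\theta\hp)/d=1-\theta$, in which case we discard it. Otherwise it moves exactly like a particle that has just arrived from $v_1$. The next steps of these $V_1+B$ particles are the arrows out of $1$.

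Suppose that an arrow points to some $i$ that has not yet been treated. The corresponding particle activates a ray $R_i$ descending from $v_i$. No path starting in $T_{v_i}$ has been examined, so $V_i=V(v_i,R_i)$ is a copy of $V$ independent of everything revealed so far. The next steps of these $V_i$ particles from $v$ are the arrows out of $i$. Continue until all of $S$ has been treated. The arrows from $S$ to $*$ then correspond to distinct activated particles leaving $T_v$.
\end{proof}

\begin{lemma}\label{lem:mono}
If $N_i\pgf N_i'$ for all $i$, then $\A(N_1,\dots,N_d)\pgf\A(N_1',\dots,N_d')$.
\end{lemma}

\begin{proof}
Mark each arrow to $*$ independently with probability $t$. Then $\E(1-t)^{\A}$ is the probability that no directed path from $1$ ends with a marked arrow. It is enough to change a single $N_i$. Condition on the arrows out of all other vertices, and on their marks. If they already contain such a path, or if they do not lead from $1$ to $i$, then $N_i$ is irrelevant. Otherwise, such a path exists exactly when some arrow out of $i$ is marked or points to a vertex from which the known arrows lead to a mark. Each arrow does this independently with the same probability $\tau\in(0,1)$. The conditional probability of no path is thus $\E(1-\tau)^{N_i}$, which is at most $\E(1-\tau)^{N_i'}$.
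\end{proof}

\section{Proof of Theorem~\ref{thm:sup}}\label{sec:sup}

Fix $p=5/17$ and $d\geq3$, so that $\hp=5/12$ and $\theta\geq24/31$. For $\lambda\geq0$, consider the directed graph with
\begin{equation}\label{eq:poi}
N_1\sim\Poi(\lambda+\tfrac{24}{31}),\qquad N_2,\dots,N_d\sim\Poi(\lambda).
\end{equation}
By Poisson thinning, the numbers of arrows joining different ordered pairs are independent Poisson variables. In particular, given $S$, the count $\A(N_1,\dots,N_d)$ is Poisson with mean
\[
\Lambda=\tfrac{10}{31}+\tfrac5{12}\lambda|S|.
\]

\begin{lemma}\label{lem:est}
There is an $\epsilon>0$ such that $\E e^{-\Lambda}\leq e^{-\lambda-\epsilon}$ for all $\lambda\geq0$.
\end{lemma}

\begin{proof}
Put $n=d-1$, $c=e^{-7/31}$, $y=e^{-\lambda/24}$, $u=y^{10}$, and $s=y^7$. For distinct $i,j\in\{1,\dots,d\}$, the probability of no arrow from $i$ to $j$ is $(cs)^{2/n}$ if $i=1$, and $s^{2/n}$ otherwise. Hence $\P(|S|=1)=c^2s^2$ and
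\begin{align*}
\P(|S|=2)&=n\bigl(1-(cs)^{2/n}\bigr)(cs^2)^{2(n-1)/n}\\
&=c^2s^4\cdot n\bigl((cs)^{-2/n}-1\bigr)\cdot s^{-2/n}\leq 2cs^2(1-cs).
\end{align*}
The upper bound is the value at $n=2$. It holds because $n(e^{z/n}-1)$ and $e^{z/n}$ are nonincreasing in $n$ for $z\geq0$. Next,
\[
\E u^{|S|}\leq u^3+(u-u^3)\P(|S|=1)+(u^2-u^3)\P(|S|=2).
\]
Dividing by $us^2=e^{-\lambda}$ and using $u(1-u)\leq1/4$ gives
\begin{align*}
e^{\lambda}\,\E u^{|S|}
&\leq \frac{u^2}{s^2}+c^2(1-u^2)+2cu(1-u)(1-cs)\\
&\leq c^2+\frac c2+\Bigl(y^6-\frac{c^2y^7}2-c^2y^{20}\Bigr).
\end{align*}
The term in parentheses is at most $1/3$. Indeed, $2c^3>1$ because $21/31<\log2$, so the arithmetic--geometric mean inequality gives
\[
\frac19+\frac19+\frac19+\frac{c^2y^7}4+\frac{c^2y^7}4+c^2y^{20}\geq 2^{1/3}c\,y^{17/3}\geq y^6.
\]
Finally, $e^z\geq1+z+z^2/2$ for $z\geq0$ shows that $c<4/5$ and $e^{10/31}>1.374$. Thus
\[
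e^{\lambda}\,\E u^{|S|}\leq\frac{16}{25}+\frac25+\frac13=\frac{103}{75}<1.374<e^{10/31}.
\]
Since $e^{-\Lambda}=e^{-10/31}u^{|S|}$, we may take $\epsilon=\frac{10}{31}-\log\frac{103}{75}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sup}]
Suppose that $V\pgf\Poi(\lambda)$, as is trivially the case for $\lambda=0$. Since $\E(1-t)^B=1-\theta t\leq e^{-24t/31}$, we have $V_1+B\pgf\Poi(\lambda+\frac{24}{31})$. Lemmas~\ref{lem:rec} and~\ref{lem:mono} let us compare $V$ with the graph given by \eqref{eq:poi}. Together with Jensen's inequality and Lemma~\ref{lem:est}, this yields
\[
\E(1-t)^V\leq\E e^{-t\Lambda}\leq\bigl(\E e^{-\Lambda}\bigr)^t\leq e^{-(\lambda+\epsilon)t}\qquad\text{for all }t\in(0,1).
\]
So $V\pgf\Poi(\lambda+\epsilon)$. By induction $\E2^{-V}\leq e^{-k\epsilon/2}$ for every $k$, and hence $V=\infty$ almost surely. Thus $\NBFM(d,5/17)$ is recurrent, and Lemma~\ref{lem:nb} finishes the proof.
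\end{proof}

\section{Proof of Theorem~\ref{thm:lim}}\label{sec:lim}

We treat $\FM(d,p)$ and $\NBFM(d,p)$ together, and write $|w|$ for the depth of a vertex $w$. Color $\lfloor d/2\rfloor$ children of each vertex red and the others blue. For non-root $v$, let $H_v$ consist of $v$ and the subtrees of its blue children. The \emph{local process at $v$} starts with only the particle at $v$ active, and stops each particle when it leaves $H_v$. Particles from outside $H_v$ do not take part. Let $Z$ be the number of red children of $v$ that this process reaches. Its law does not depend on $v$.

\begin{lemma}\label{lem:gw}
In either model, $\hp\,\E Z>1$ implies recurrence.
\end{lemma}

\begin{proof}
Run the local process at $v$, then at each red child it reaches, and so on. The regions used are disjoint, so these vertices form a Galton--Watson tree with bounded offspring distribution $Z$. The size of its $n$th generation divided by $(\E Z)^n$ is an $L^2$-bounded martingale. So the event $G_v$ that this martingale has a positive limit has positive probability. The event depends only on paths starting in $T_v$. If $v$ is visited and $G_v$ occurs, then
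\begin{equation}\label{eq:sum}
\sum_{w\text{ visited}}\hp^{|w|}=\infty.
\end{equation}

The initial particle covers a ray. Almost surely, infinitely many of the particles on this ray take their first step to a child $v$ off the ray. The resulting subtrees $T_v$ are disjoint, and no path starting in them has been examined. So one of the events $G_v$ occurs, and \eqref{eq:sum} holds almost surely.

Now start afresh and reveal whole paths one at a time. At each stage choose a particle of least depth among the unrevealed ones known to be activated. Every activated particle is eventually chosen. Given the past, the particle from $w$ visits the root with probability at least $\theta\hp^{|w|}$. By \eqref{eq:sum} and L\'evy's conditional Borel--Cantelli lemma, infinitely many particles visit the root almost surely.
\end{proof}

\begin{lemma}\label{lem:mean}
As $d\to\infty$, we have $\E Z\to\infty$ in $\FM(d,p)$ if $p>q^*$, and in $\NBFM(d,p)$ if $p>1/6$.
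\end{lemma}

\begin{proof}
Consider the branching walk on depths that corresponds to $d=\infty$. Particles step up and down as in the given model, with $\theta=1$. Every down step creates a new particle at the depth reached, and particles are stopped at depth $0$. Let $f\in(0,\infty]$ be the expected number of particles stopped when we start from one new particle at depth $1$. A particle that has just stepped up behaves like a new one, so starting at depth $k$ gives expectation $f^k$. Conditioning on the first step gives, in the two models respectively,
\[
f=p+2(1-p)f^2\qquad\text{and}\qquad f=\hp+(1-\hp)\sum_{k\geq2}f^k.
\]
The first equation has discriminant $1-8p(1-p)$, which is negative for $p>q^*$. A finite solution of the second satisfies $(2-\hp)f^2-(1+\hp)f+\hp=0$. This has discriminant $(1-\hp)(1-5\hp)$, which is negative for $p>1/6$. In both cases $f=\infty$. So the expected number $f_n$ of particles stopped within $n$ time steps tends to infinity.

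Fix $n$ and let $d\to\infty$. The local process at $v$ makes at most $2^{n+2}$ moves in its first $n+2$ time steps. With probability tending to $1$, all of the down moves among them land on distinct, previously unvisited vertices. The first move is to a blue child with limiting probability at least $(1-\hp)/2$. Given this, follow the particle activated there and its progeny for $n$ steps, each until it reaches $v$. Their depths below $v$ converge in law to the branching walk. Each one that reaches $v$ steps next to a red child with limiting probability at least $(1-\hp)/2$. All these counts are bounded by $2^{n+2}$, so
\[
\liminf_{d\to\infty}\E Z\geq\tfrac14(1-\hp)^2f_n.
\]
Now let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lim}]
Lemmas~\ref{lem:gw} and~\ref{lem:mean} give $\limsup p_d\leq q^*$ and $\limsup p_d'\leq1/6$. The bounds $p_d\geq q^*$ and $p_d'\geq1/6$ are known \cite{BFJJT,BJL}, and the standard weight function argument proves them quickly.

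In $\FM(d,p)$ with $p\leq q^*$, give an active particle at depth $k$ weight $z^k$, where $z=1/(4(1-p))<1/2$. Counting any particle that it activates, a step from a non-root vertex multiplies its weight on average by at most
\[
p/z+2(1-p)z=4p(1-p)+\tfrac12\leq1.
\]
A step from the root loses weight at least $1-2z$.

In $\NBFM(d,p)$ with $p\leq1/6$, give an active particle at depth $k$ weight $3^{-k}/2$ if it is descending a ray, and $3^{-k}$ otherwise. A down step from depth $k$ leaves weight at most $3^{-k}/2$, again counting any particle activated. So a descending particle gains nothing. Any other particle has its weight multiplied on average by at most $3\hp+(1-\hp)/2\leq1$. Killing a particle at the root loses weight $1$.

In both cases the total weight is a nonnegative supermartingale, and each root visit costs it a fixed positive amount. The expected number of root visits is therefore finite.
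\end{proof}

\end{document}
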